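# A short proof of Wang's stability theorem for CMC-one hypersurfaces in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Wang proved that, for every $d\ge4$, the rotational hypersurfaces of mean curvature one in a classical family in $\mathbb H^d$ are strongly stable once the neck is wide enough. We give a short, self-contained proof of his full theorem, with the same threshold and the same weighted inequality. The main observation is that the unit normal, projected to $\mathbb R^{d-1}$, is up to sign the identity plus a Coulomb field. The chain rule then gives all the principal curvatures, and one integration by parts in one variable gives stability. In a separate complement we show that a sharp threshold exists and is strictly smaller than Wang's.

## 1. The theorem and its background

Let $\mathbb H^d=\{X\in\mathbb R^{d+1}:\langle X,X\rangle=-1,\ X_0>0\}$, where $\langle X,X\rangle=-X_0^2+X_1^2+\dots+X_d^2$. For a hypersurface $F:M\to\mathbb H^d$ with unit normal $N$, the shape operator $A$ is defined by $DN=-DF\circ A$, and $H=\operatorname{tr}A/(d-1)$. A hypersurface with constant $H$ is *strongly stable* if
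$$
Q(\varphi):=\int_M\Big(|\nabla\varphi|^2-\big(|A|^2-(d-1)\big)\varphi^2\Big)\ge0
\qquad\text{for all }\varphi\in C_c^\infty(M).
$$

**Theorem** (Wang [W, Theorem 1.1]). *Let $d\ge4$ and $a>0$. Put*
$$
c=a^{d-2}\big(\sqrt{1+a^2}-a\big),\qquad \alpha=ca^{1-d}=\sqrt{1+a^{-2}}-1 .
$$

**(i)** *The solution of*
$$
r''=(d-3)c\,r^{2-d}+(d-2)c^2r^{3-2d},\qquad r(0)=a,\quad r'(0)=0, \tag{1}
$$
*is smooth and even on $\mathbb R$, satisfies $r\ge a$, and tends to infinity at both ends.*

**(ii)** *Set $R=\sqrt{1+r^2}$, $v=r+cr^{2-d}$ and $t(s)=\int_0^s v/R^2$. Then*
$$
F(s,\omega)=(R\cosh t,\ R\sinh t,\ r\omega)
$$
*is a proper embedding of the connected, boundaryless manifold $M=\mathbb R\times\mathbb S^{d-2}$ into $\mathbb H^d$. The induced metric is $\mathrm ds^2+r^2g_{\mathbb S^{d-2}}$, and it is complete.*

**(iii)** *The hypersurface is two-sided, with principal curvatures*
$$
\lambda=1+cr^{1-d}\quad(d-2\text{ times}),\qquad \mu=1-(d-2)cr^{1-d}.
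$$
*In particular, it has $H=1$ and is nowhere umbilic.*

**(iv)** *If $a\ge a_*(d):=\dfrac{2(d-2)}{(d-1)(d-3)}$, then $\beta:=(d-3)^2-2(d-2)\alpha\ge0$ and*
$$
Q(\varphi)\ge\int_M r^{6-2d}\,\big|\nabla(r^{d-3}\varphi)\big|^2+\beta c\int_M r^{1-d}\varphi^2
\qquad\text{for all }\varphi\in C_c^\infty(M). \tag{2}
$$
*In particular, the hypersurface is strongly stable.*

### Previous work

In $\mathbb H^3$, da Silveira [S] proved that a complete noncompact stable surface with constant $H\ge1$ is a horosphere. Wang's theorem shows that this fails for every $d\ge4$, answering questions of Chodosh and Hong (see [W, §1.3]). The hypersurfaces themselves go back to do Carmo and Dajczer [CD] and to Perdomo (see [W, §1.5]).

Gaia, Mazzeo and Miranda [GMM] used Schottky groups to construct strongly stable examples with infinitely many ends, for all $H$ near $1$. Their method concerns different hypersurfaces and does not give the theorem above.

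The only earlier proof of the theorem that I know is in [W, §§2–3]. It computes the curvatures from the Levi-Civita connection in cylindrical coordinates. It then obtains (2) from a positive supersolution of the Jacobi operator and the ground-state identity. A second stability computation, in [W, §4.2], treats only $a=12/5$.

### What is new

The contribution is a simpler proof, which differs from Wang's in three places.

- **Curvatures.** We show that, away from the neck, $A$ is conjugate to the Euclidean Jacobian of $x\mapsto x+cx/|x|^{d-1}$. This replaces the longest computation in [W]: the cylindrical coordinates, the auxiliary frame, its six connection identities and the covariant differentiation of the normal. It also explains why $H=1$: the Coulomb field $x/|x|^{d-1}$ is divergence-free in $\mathbb R^{d-1}\setminus\{0\}$.
- **Stability.** We integrate by parts once along the meridians. We do not need the Laplacian, the Jacobi operator, a supersolution or the general ground-state identity.
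- **The profile.** A truncation gives the global solution at once, without a priori bounds or a continuation argument.

The curvature argument is a hyperbolic version of a familiar Euclidean fact: the shape operator of a graph is, up to sign, the Jacobian of the horizontal part of its normal. Step 2 below is essentially as in [W]. Identity (6) is a Hardy-type completion of the square. For the corresponding inequality on warped products, see Li and Wang [LW, §6]. It leads to the same exact formula for $Q$ as in [W]. No result from these papers is used in the proof.

## 2. Proof of the theorem

Write
$$
m=d-2,\qquad k=d-3,\qquad w=cr^{1-d}.
$$
For now, $\lambda=1+w$ and $\mu=1-mw$ are just functions of $r$. We have $v=r\lambda$ and $\mathrm dv/\mathrm dr=\mu$, and the equation in (1) reads
$$
r''/r=kw+mw^2=1-\lambda\mu. \tag{3}
$$

**Step 1: the profile.** Replace $r$ by $\max(r,a)$ on the right side of (1). That side becomes positive and globally Lipschitz, so there is a unique solution on all of $\mathbb R$. It is even by uniqueness, and $r''>0$. Hence $r\ge a$, $r'\neq0$ for $s\ne0$, and $r\to\infty$ at both ends. Since $r\ge a$, it solves (1) itself and is smooth. This proves (i).

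By (3), $(r'^2+v^2-r^2)'=2r'(r''+r\lambda\mu-r)=0$. Since $v(0)=\sqrt{1+a^2}$, we get
$$
r'^2+v^2=1+r^2. \tag{4}
$$

**Step 2: the embedding.** Clearly $F$ takes values in $\mathbb H^d$. Using $R'=rr'/R$, $t'=v/R^2$ and (4),
$$
\langle F_s,F_s\rangle=-R'^2+R^2t'^2+r'^2=\frac{r'^2+v^2}{R^2}=1 .
$$
The derivative of $F$ in a sphere direction $\xi\perp\omega$ is $(0,0,r\xi)$, which is orthogonal to $F_s$. So $F$ is an immersion with the stated metric. It is injective because $X_1/X_0=\tanh t$ is strictly increasing in $s$, and $r\omega$ then determines $\omega$. It is proper because $X_0\ge r\to\infty$. A proper injective immersion into a complete manifold is an embedding with complete induced metric. This proves (ii).

**Step 3: the curvatures.** Let $e=(0,0,\omega)$, so that $\langle e,F\rangle=r$ and $\langle e,F_s\rangle=r'$. The smooth field
$$
N=\frac{r'F_s-rF-e}{v}
$$
is then orthogonal to $F$, to $F_s$ and to the sphere directions. Let $\pi$ be the projection onto the last $d-1$ coordinates. By (4),
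$$
\pi N=\frac{r'^2-r^2-1}{v}\,\omega=-v\omega .
$$
Hence $\langle N,N\rangle=-\langle N,e\rangle/v=1$, so $N$ is a global unit normal. With $Z=\pi F=r\omega$, the last display says
$$
\pi N=-V\circ Z,\qquad\text{where}\quad V(x)=x+c\,\frac{x}{|x|^{d-1}} . \tag{5}
$$
Differentiating (5) and using $DN=-DF\circ A$ gives
$$
DZ\circ A=DV\circ DZ,\qquad DV=(1+w)I-(d-1)\,w\,\omega\omega^{\mathsf T}.
$$
For $s\ne0$, the map $DZ$ is invertible because $r'\ne0$. So $A$ has the eigenvalues of $DV$, namely $\lambda$ with multiplicity $m$, and $\mu$. By continuity this also holds at $s=0$. Since $m\lambda+\mu=d-1$ and $\lambda>\mu$, this proves (iii). It also gives
$$
|A|^2-(d-1)=m(m+1)w^2 .
$$

**Step 4: stability.** For any $\varphi\in C_c^\infty(M)$, expanding the square gives
$$
r^{-2k}\big|\nabla(r^k\varphi)\big|^2-|\nabla\varphi|^2
=2k\frac{r'}{r}\varphi\varphi_s+k^2\frac{r'^2}{r^2}\varphi^2
=\frac{k\,r'\,(r^k\varphi^2)_s}{r^{k+1}} .
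$$
The volume element is $r^{k+1}\,\mathrm ds\,\mathrm d\omega$, so one integration by parts in $s$ yields
$$
\int_M|\nabla\varphi|^2=\int_M r^{-2k}\big|\nabla(r^k\varphi)\big|^2+k\int_M\frac{r''}{r}\,\varphi^2 . \tag{6}
$$
By (3), and because $0<w\le\alpha$,
$$
k\,\frac{r''}{r}-m(m+1)w^2=(k^2-2mw)\,w\ge\beta w .
$$
Subtracting $\int_M m(m+1)w^2\varphi^2$ from both sides of (6) therefore gives (2). Finally, $\beta=m^2+1-2m\sqrt{1+a^{-2}}$ increases with $a$ and vanishes at $a=2m/(m^2-1)=a_*(d)$. This proves (iv) and completes the proof of the theorem. $\qquad\blacksquare$

## 3. Complement: the sharp threshold

This section is not needed for the theorem. Wang makes no claim that $a_*(d)$ is optimal, and we show that it never is. A critical neck size is also known for minimal catenoids in $\mathbb H^3$; see Bérard and Sa Earp [BS].

**Proposition.** *For each $d\ge4$ there is a number $a_0(d)$, with $0<a_0(d)<a_*(d)$, such that $F$ is strongly stable if and only if $a\ge a_0(d)$.*

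*Proof.* Since $|\nabla\varphi|^2\ge\varphi_s^2$, strong stability is equivalent to $Q\ge0$ on functions of $s$ alone. Put
$$
\gamma=\frac{m+1}{k}=1+\frac2k,\qquad \kappa=\frac{k}{m\alpha},\qquad
y=\Big(\frac ar\Big)^k,\qquad \sigma=\sqrt{km}\,\alpha\int_0^s\Big(\frac ar\Big)^m .
$$
The parameter $\kappa$ increases from $0$ to $\infty$ with $a$. Since $r$ grows at least linearly and $m\ge2$, the variable $\sigma$ ranges over a bounded interval $(-\ell,\ell)$.

Denote $\mathrm d/\mathrm d\sigma$ by a dot. Then $\dot y=-\sqrt{k/m}\;r'/(\alpha a)$ and $w=\alpha y^\gamma$, so (3) becomes
$$
-\ddot y=\kappa+y^\gamma,\qquad y(0)=1,\quad \dot y(0)=0,\quad y(\pm\ell)=0. \tag{7}
$$
Moreover, $r^m\sigma'$ is constant and $m(m+1)w^2/\sigma'^2=\gamma y^{\gamma-1}$. Thus, for a function $f$ of $s$ alone, $Q(f)$ is a positive constant times
$$
\int_{-\ell}^{\ell}\big(\dot f^2-\gamma y^{\gamma-1}f^2\big)\,\mathrm d\sigma .
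$$
So $F$ is strongly stable exactly when $\Lambda(\kappa)\ge0$, where $\Lambda(\kappa)$ is the first Dirichlet eigenvalue of $-\mathrm d^2/\mathrm d\sigma^2-\gamma y^{\gamma-1}$ on $(-\ell,\ell)$.

Integrating (7) gives
$$
|\sigma|=\int_y^1\Big(2\kappa(1-z)+\frac{2(1-z^{\gamma+1})}{\gamma+1}\Big)^{-1/2}\mathrm dz ,
$$
which defines $y$, $\ell$ and $\Lambda$ for $\kappa=0$ as well. It shows that $\ell$ and the function $y$, extended by zero, depend continuously on $\kappa\ge0$. It also shows that both decrease as $\kappa$ increases, and that $\ell$ does so strictly. By the variational characterization, $\Lambda$ is continuous and strictly increasing.

Let $f>0$ be a first eigenfunction. Multiply its equation by $y$, integrate by parts twice and use (7):
$$
\Lambda(\kappa)\int_{-\ell}^{\ell} fy\,\mathrm d\sigma=\int_{-\ell}^{\ell} f\,\Big(\kappa-\frac2k\,y^\gamma\Big)\,\mathrm d\sigma .
$$
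Since $0<y<1$ for $0<|\sigma|<\ell$, we get $\Lambda(0)<0<\Lambda(2/k)$. Hence $\Lambda$ has exactly one zero, and it lies in $(0,2/k)$. The value $\kappa=2/k$ corresponds to $\beta=0$, that is, to $a=a_*(d)$. The zero of $\Lambda$ therefore corresponds to the required $a_0(d)$. $\qquad\blacksquare$
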